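# A short proof of the classification of solid torus fillings on the outer torus of a 1-bridge braid exterior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K=K(w,b,t)$ be a 1-bridge braid in a solid torus $V$. We show that $(p,q)$ filling on the outer torus of its exterior is a solid torus exactly when $w$ consecutive integers can be ordered so that $b$ of the successive differences are $p(t+1)-qw$ and the others are $pt-qw$. Listing these orderings gives a short proof of Wu's classification of such fillings. The argument uses a one-relator presentation of the fundamental group, the loop theorem, and the irreducibility of lens spaces.

## 1. Introduction

A *1-bridge braid* in the solid torus $V=D^2\times S^1$ is a knot made of an arc on $T=\partial V$ transverse to the meridians, together with an arc in a meridian disk. Gabai [Ga1, Ga2] showed that, apart from knots isotopic into $T$, only these knots can have a nontrivial surgery yielding a solid torus, and Berge [Be] found all the surgeries. Menasco and Zhang [MZ, Problem 7] asked which fillings on the outer torus $T$ yield a solid torus. The answer, a list of four arithmetic conditions, is due to Wu [Wu, Theorem 3.6]. The purpose of this paper is to give a simpler proof of that theorem.

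Let $\sigma_1,\dots,\sigma_{w-1}$ be the usual generators of the braid group on $w$ strands. We write $K(w,b,t)$ for the closure in $V$ of
$$\sigma=\sigma_b\cdots\sigma_1(\sigma_{w-1}\cdots\sigma_1)^t .$$
As in [Wu], we assume throughout that this closure is a knot, that $1\le b\le w-2$, and that $0<t<w$.

Wu's proof regards the filling as a 2-handle addition to a genus two handlebody. It applies Starr's incompressibility criterion, the Handle Addition Lemma [CG], and the uniqueness of Heegaard splittings of lens spaces [BO]. It then encodes the resulting arcs by 5-tuples and recovers $(w,b,t)$ by counting intersections. Greene, Lewallen and Vafaee [GLV, Section 3] indicate a second route, through their analysis of $(1,1)$ diagrams and the description of the cores of a lens space as simple knots in certain homology classes. We use none of these results.

In Section 2 we read off a one-relator presentation of the group of the filled manifold from the braid. The relator determines $w$ integers, and the group is infinite cyclic precisely when they are consecutive. This gives the criterion in the abstract; see Theorem 2.2. In Section 3 a single counting lemma determines when the criterion holds, and the classification follows as Theorem 3.2. Section 4 contains two examples.

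We remark that several ingredients are familiar. Nie [Ni, Section 2] gives a one-relator presentation for a 1-bridge braid exterior, on different generators. Lemma 2.4 is a form of the classical description of primitive elements in a free group of rank two [OZ]. We prove it directly, in one direction by the affine representations of Burde [Bu] and de Rham [dR]. The proof of Theorem 2.2 contains an instance of the arc-forcing argument for Hamiltonian paths in Cayley digraphs [Ra, Ho]. The parameters $k$ and $\epsilon$ of Section 3 correspond to those in [Wu, Lemma 3.5]. Wu also proves results on arbitrary trivial arcs and on reducible fillings, which are neither used nor reproved here.

Let $M_K=V-\operatorname{Int}N(K)$. A $(p,q)$ curve on $T$ represents $p[l]+q[m]$, where $p\ge0$ and $\gcd(p,q)=1$. The longitude $l$ and meridian $m$ are oriented so that the closure of $(\sigma_{w-1}\cdots\sigma_1)^t$ is parallel to $w[l]+t[m]$. Filling $M_K$ along a $(p,q)$ curve gives $M_K(p/q)$. We write $[y]$ for the integer part of $y$, and $y^+=\max(y,0)$.

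## 2. A criterion

Fix $K=K(w,b,t)$ and a slope $(p,q)$, and put
$$A=p(t+1)-qw,\qquad B=qw-pt,\qquad\text{so that } A+B=p.$$

**Definition 2.1.** Suppose $A,B>0$. A *tour of length $w$* is an ordering $u_0,\dots,u_{w-1}$ of $w$ consecutive integers in which every step $u_{i+1}-u_i$ is either $A$ (a *rise*) or $-B$ (a *fall*).

**Theorem 2.2.** *The manifold $M_K(p/q)$ is a solid torus if and only if $A,B>0$ and there is a tour of length $w$ with exactly $b$ rises.*

We first compute the fundamental group. For integers $n_1,\dots,n_w$ define
$$G=\Big\langle\, c,x \;\Big|\; c^p=\prod_{j=1}^w c^{-n_j}xc^{n_j}\Big\rangle,\qquad z_j=pj-wn_j. \tag{2.1}$$
The subscripts of the $z_j$ are read modulo $w$. Consider the following arrows on $\mathbb Z/w$:
$$j\to j+t+1\quad(1\le j\le b),\qquad j\to j+t\quad (b+2\le j\le w).$$
They describe the permutation of $\sigma$, with the arrow leaving $b+1$ omitted. Since $K$ is a knot, they form a single path which passes through every residue and ends at $b+1$. We call it the *strand path*.

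**Lemma 2.3.** *There are integers $n_j$ such that $\pi_1M_K(p/q)\cong G$ and*
$$z_{j+t+1}=z_j+A\quad(1\le j\le b),\qquad z_{j+t}=z_j-B\quad(b+2\le j\le w). \tag{2.2}$$

*Proof.* The exterior $M_K$ is the mapping torus of $\sigma$ on a disk with $w$ holes. With a base point on $T$, its group is generated by $x_1,\dots,x_w$ and $l$, subject to $lx_jl^{-1}=x_j\cdot\sigma$, and the meridian is $m=x_1\cdots x_w$; see [Bi]. Here braids act on the right: $\sigma_i$ sends $x_i$ to $x_{i+1}$, sends $x_{i+1}$ to $x_{i+1}^{-1}x_ix_{i+1}$, and fixes the other generators. Every braid fixes $m$.

Define $x_j$ for all integers $j$ by $x_{j+w}=m^{-1}x_jm$. Then $\sigma_{w-1}\cdots\sigma_1$ sends every $x_j$ to $x_{j+1}$. (Thus for $b=0$ the element $l^wm^t$ would be central, in agreement with our orientation convention.) The braid $\sigma_b\cdots\sigma_1$ sends $x_j$ to $x_{j+1}$ for $1\le j\le b$, and fixes $x_{b+2},\dots,x_w$. The relations with $j\ne b+1$ are therefore
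$$lx_jl^{-1}=x_{j+t+1}\quad(1\le j\le b),\qquad lx_jl^{-1}=x_{j+t}\quad(b+2\le j\le w). \tag{2.3}$$
Replacing $x_{b+1}$ by $m$ gives another basis of the free group, so the remaining relation may be replaced by $lml^{-1}=m$.

The filling adds the relation $l^pm^q=1$. Since $\langle l,m\mid lm=ml,\ l^pm^q=1\rangle$ is infinite cyclic, we may replace $l,m$ and these two relations by one generator $c$, with $m=c^p$ and $l=c^{-q}$. Following the strand path, we use the $w-1$ relations (2.3) to eliminate all of $x_1,\dots,x_w$ except the first one on the path, which we call $x$. This gives $x_j=c^{-n_j}xc^{n_j}$, where
$$n_{j+w}=n_j+p,\qquad n_{j+t+1}=n_j+q\quad(1\le j\le b),\qquad n_{j+t}=n_j+q\quad(b+2\le j\le w).$$
The only relation left is $c^p=x_1\cdots x_w$. The equations for the $n_j$ say that $pj-wn_j$ has period $w$ and satisfies (2.2). ∎

**Lemma 2.4.** *For any integers $n_1,\dots,n_w$, the group $G$ of (2.1) is infinite cyclic if and only if $z_1,\dots,z_w$ are, in some order, $w$ consecutive integers. In that case $\gcd(p,w)=1$.*

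*Proof.* Suppose $G\cong\mathbb Z$. Abelianizing gives $\gcd(p,w)=1$, so the $z_j$ are distinct modulo $w$. Let $f=\sum_j s^{z_j}$, and consider the affine bijections
$$c(u)=s^wu,\qquad x(u)=s^pu+1$$
of the ring $\Lambda=\mathbb Z[s^{\pm1}]/(f)$. The map $c^{-n}xc^n$ is $u\mapsto s^pu+s^{-wn}$. Hence the right side of the relation in (2.1) is the map
$$u\mapsto s^{pw}u+\sum_{j=1}^w s^{p(j-1)-wn_j}=s^{pw}u+s^{-p}f=c^p(u).$$
So $G$ acts on $\Lambda$. As $G$ is abelian, $cx(0)=xc(0)$, which says that $f$ divides $s^w-1$ in $\mathbb Z[s^{\pm1}]$. Since $f(1)=w\ne0$, it divides $1+s+\dots+s^{w-1}$. Therefore $\max z_j-\min z_j\le w-1$, and the $w$ distinct integers $z_j$ are consecutive.

Conversely, suppose the $z_j$ are $a,\dots,a+w-1$ in some order. Since $z_j\equiv pj \pmod w$, we have $\gcd(p,w)=1$. Put $n_{w+1}=n_1+p$. Then $n_j=[(pj-a)/w]$ for $1\le j\le w+1$, and the relator of $G$ is conjugate to
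$$R=\prod_{j=1}^w x\,c^{-(n_{j+1}-n_j)}.$$
Identify the free group on $x,c$ with the fundamental group of the punctured torus $(\mathbb R^2-\mathbb Z^2)/\mathbb Z^2$. A loop reads $x$ when it crosses a vertical grid line to the right, and $c^{-1}$ when it crosses a horizontal grid line upward.

The line $Y=(pX-a+\frac12)/w$ misses $\mathbb Z^2$, and crosses $n_{j+1}-n_j$ horizontal grid lines between $X=j$ and $X=j+1$. So it projects to a simple closed curve reading $R$. An element of $SL_2(\mathbb Z)$ carries this line to a horizontal line, whose projection reads $x^{\pm1}$. Thus an automorphism of the free group carries $R$ to a conjugate of $x^{\pm1}$, and $G\cong\mathbb Z$. ∎

*Proof of Theorem 2.2.* Let $z_j$ be as in Lemma 2.3. If $M_K(p/q)$ is a solid torus, then by Lemma 2.4 the $z_j$ are consecutive integers and $p\neq0$. List them along the strand path. By (2.2), $b$ of the steps equal $A$ and $w-1-b$ equal $-B$. Both kinds occur, and $A>-B$. If they had the same sign, the list would be monotone, and all its steps would be equal. Hence $A,B>0$, and the list is the required tour.

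Conversely, suppose $A,B>0$ and there is a tour of length $w$ with $b$ rises. Its terms are all congruent modulo $\gcd(A,B)$, so $\gcd(A,B)=1$. As $\gcd(p,w)$ divides both $A$ and $B$, it too is $1$. Translate the tour so that it ends at $z_{b+1}$. For $j\in\mathbb Z/w$, let $y_j$ be the term congruent to $pj$ modulo $w$. In particular the last term is $y_{b+1}=z_{b+1}$.

Modulo $w$ we have $A\equiv p(t+1)$ and $-B\equiv pt$. So a rise from $y_j$ leads to $y_{j+t+1}$, and a fall from $y_j$ leads to $y_{j+t}$. If a rise starts at $y_j$, no fall can start at $y_{j+1}$, because the two would lead to the same term. Thus $y_{j+1}$ either starts a rise or is the last term. It follows that the $b$ rises start at $y_1,\dots,y_b$, so the $y_j$ satisfy (2.2). Going backward along the strand path, we get $y_j=z_j$ for all $j$. Lemma 2.4 now gives $\pi_1M_K(p/q)\cong\mathbb Z$.

Finally, $M_K(p/q)$ is the exterior of $K$ in a lens space with first homology $\mathbb Z/p$, where $p=A+B\ge2$. The knot represents $w$ times a generator, which is nonzero, so it does not lie in a ball. Lens spaces are irreducible, hence so is $M_K(p/q)$. Its boundary torus is not $\pi_1$-injective, so it is compressible by the loop theorem [He]. An irreducible orientable 3-manifold bounded by a compressible torus is a solid torus. ∎

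## 3. The classification

It remains to find the possible numbers of rises in a tour. In the next lemma $A,B,w$ need not come from a knot.

**Lemma 3.1.** *Let $A,B$ be coprime positive integers, let $p=A+B$, and let $w=kp+r$ with $k\ge0$ and $0<r<p$. There is a tour of length $w$ with exactly $b$ rises if and only if*
$$\min(A,B,r,p-r)=1\quad\text{and}\quad b=k(B+\epsilon)+(r-A)^+\ \text{ for some }\epsilon=\pm1. \tag{3.1}$$

*Proof.* Write $I_n=\{0,\dots,n-1\}$. The rises and falls with both ends in $I_p$ are the arrows of the permutation $u\mapsto u+A \pmod p$, so they form a single cycle $C$ through $I_p$.

First let $k=0$. The arrows of $C$ with both ends in $I_r$ consist of $(r-A)^+$ rises and $(r-B)^+$ falls. Since $r<p$, they divide $I_r$ into disjoint paths, whose number is
$$r-(r-A)^+-(r-B)^+=\min(A,B,r,p-r).$$
A tour exists exactly when this number is $1$, and it then has $(r-A)^+$ rises.

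Now let $k>0$, and let $u_0,\dots,u_{w-1}$ be a tour of $I_w$. Every step is congruent to $A$ modulo $p$, so $u_i\equiv u_j$ modulo $p$ if and only if $i\equiv j$. The numbers $d_i=u_{i+p}-u_i$ are therefore nonzero multiples of $p$. Also $d_{i+1}-d_i$ is a difference of two steps, so $|d_{i+1}-d_i|\le p$. Hence all the $d_i$ have the same sign $\epsilon$. The tour thus runs monotonically through each residue class in $I_w$, which gives
$$u_{i+p}=u_i+\epsilon p. \tag{3.2}$$
The terms $u_0,\dots,u_{r-1}$ are the first ones visited in the classes having $k+1$ members. They fill $I_r$ if $\epsilon=1$, and $kp+I_r$ if $\epsilon=-1$. So they form a tour of length $r$. By the first case, $\min(A,B,r,p-r)=1$, and this initial tour has $(r-A)^+$ rises.

The remaining steps form $k$ blocks of $p$ steps, each with sum $\epsilon p$. A block with $n$ rises has sum $nA-(p-n)B=(n-B)p$, so $n=B+\epsilon$. This proves (3.1).

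Conversely, assume (3.1). By the first case there is a tour $u_0,\dots,u_{r-1}$ of the lowest $r$ members of $I_p$ if $\epsilon=1$, or of the highest $r$ members if $\epsilon=-1$. Continue along $C$ to an ordering $u_0,\dots,u_{p-1}$ of $I_p$, and define the later terms by (3.2).

If $\epsilon=1$ then $u_0<u_{p-1}$, so the closing arrow $u_{p-1}\to u_0$ of $C$ is a fall, and $u_p-u_{p-1}=-B+p=A$. If $\epsilon=-1$ the closing arrow is a rise, and $u_p-u_{p-1}=A-p=-B$. By periodicity every step is a rise or a fall. The first $w$ terms fill $I_w$ or $(p-w)+I_w$, so they form a tour. By the count above it has $b$ rises. ∎

The four entries of the minimum in (3.1) give the four conditions of the classification.

**Theorem 3.2** (Wu [Wu, Theorem 3.6]). *Let $K=K(w,b,t)$ be a 1-bridge braid with $1\le b\le w-2$ and $0<t<w$. The filling $M_K(p/q)$ is a solid torus exactly in the following cases, where $\epsilon$ may be either of $\pm1$.*

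1. *$qw-pt=1$, with $0\le p,q<w$, and $b=2[w/p]$.*
2. *$(p,q)=\big(\frac{w-1}{k},\frac tk\big)$ and $b=k(q+\epsilon)$, where $k=\gcd(w-1,t)$.*
3. *$(p,q)=\big(\frac{w+1}{k+1},\frac{t+1}{k+1}\big)$ and $b=k(p-q+\epsilon)+(p-q-1)$, where $k=\gcd(w+1,t+1)-1$.*
4. *$p(t+1)-qw=1$, with $0\le p,q<w$, and $b=[w/p](p-2)+(p-\bar q-1)$, where $\bar q\in\{0,\dots,p-1\}$ is the inverse of $q$ modulo $p$.*

*Proof.* If $p\le1$, the filling is not a solid torus by Theorem 2.2, and none of the conditions holds. Indeed, none allows $p=0$, and (3) requires $p>q\ge1$. For $p=1$, conditions (1), (2) and (4) would give $b=2w$, $b\in\{0,2w-2\}$ and $b=-w$, respectively.

So let $p\ge2$, and write $w=kp+r$ with $0\le r<p$. We claim that the filling is a solid torus if and only if (3.1) holds. Each of these two statements implies $A,B>0$ and $\gcd(p,w)=1$. For the first this was shown in Section 2; for the second it holds because one of $A,B,r,p-r$ is $1$ and the rest are positive. Hence each implies $r>0$ and $\gcd(A,B)=\gcd(p,qw)=1$. The claim now follows from Theorem 2.2 and Lemma 3.1.

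Note also that $A,B>0$ means $t<qw/p<t+1$, which implies $0<q<p$.

CASE 1: $B=1$. Then $A=p-1\ge r>0$, and (3.1) reads $b=k(1+\epsilon)$. Since $b>0$, this is equivalent to $b=2k$, and it forces $k>0$, hence $0<q<p<w$. This is condition (1).

CASE 2: $r=1$. Here $B=q+p(kq-t)$. If (3.1) holds, then $B$ and $q$ both lie strictly between $0$ and $p$, so $B=q$ and $t=kq$. As $w-1=kp$, we get $k=\gcd(w-1,t)$, and the formula for $b$ becomes $b=k(q+\epsilon)$. This is (2). Conversely, (2) gives $0<q<p$, $w=kp+1$, $B=q$ and $A=p-q$, so (3.1) holds.

CASE 3: $r=p-1$. Here $A=q+p\,(t+1-(k+1)q)$. If (3.1) holds, then in the same way $A=q$ and $t+1=(k+1)q$. As $w+1=(k+1)p$, we get $k+1=\gcd(w+1,t+1)$, and the formula for $b$ becomes $b=k(p-q+\epsilon)+(p-q-1)$. This is (3). Conversely, (3) gives $0<q<p$, $w=kp+(p-1)$, $A=q$ and $B=p-q$, so (3.1) holds.

CASE 4: $A=1$. Then $B=p-1$ and $qr\equiv-1\pmod p$, so $r=p-\bar q>0$. Now (3.1) reads $b=k(p-1+\epsilon)+r-1$. The right side equals $w-1$ if $\epsilon=1$ or $k=0$, and this value is excluded. So (3.1) is equivalent to $b=k(p-2)+(p-\bar q-1)$, and it forces $0<q<p<w$. This is condition (4). ∎

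## 4. Examples

(1) The strand path of $K(7,2,4)$ is $5\to2\to7\to4\to1\to6\to3$, and its steps are fall, rise, fall, fall, rise, fall. Theorem 3.2 gives three slopes. Their tours are as follows.

| $(p,q)$ | $(A,B)$ | tour |
|---|---|---|
| $(3,2)$ | $(1,2)$ | $6,4,5,3,1,2,0$ |
| $(5,3)$ | $(4,1)$ | $1,0,4,3,2,6,5$ |
| $(8,5)$ | $(5,3)$ | $4,1,6,3,0,5,2$ |

(2) For $K(8,3,6)$ the equation in condition (1) has no solution. Conditions (2) and (4) lead to the slope $(7,6)$ and require $b\in\{5,7\}$. Condition (3) leads to $(9,7)$ and requires $b=1$. So no filling on $T$ is a solid torus.

Both examples agree with the table in [Wu, Section 4].
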